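\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sse}{\subseteq}
\newcommand{\es}{\varnothing}
\newcommand{\res}{{\restriction}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\scr}[1]{\mathcal{#1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{On spaces in which every closed subspace is Urysohn-closed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of M.\,H.~Stone, a Hausdorff space is compact if all of its closed subspaces are H-closed. Berri, Porter and Stephenson asked whether a Urysohn space is compact if all of its closed subspaces are Urysohn-closed. We show that the answer is consistently negative. In a ccc extension of any model of GCH there is a separable Urysohn space of cardinality $\mathfrak c=\aleph_2$ in which a) every closed subspace is Urysohn-closed, and b) every compact subspace is finite (Theorem~\ref{main}). The cardinality is the least possible: we prove in ZFC that no counterexample is a union of $\aleph_1$ Lindel\"of subspaces (Theorem~\ref{small}). Hence, for spaces of cardinality at most $\mathfrak c$, the question is independent of ZFC.
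\end{abstract}

\maketitle

\section{Introduction.}

A space is \emph{Urysohn} if distinct points have neighborhoods with disjoint closures. A Urysohn space is \emph{Urysohn-closed}, or \emph{U-closed}, if it is closed in every Urysohn space containing it. The same definition for Hausdorff spaces gives the H-closed spaces of Alexandroff and Urysohn. In 1937 Stone~\cite{Stone} proved that a Hausdorff space is compact as soon as each of its closed subspaces is H-closed, and Kat\v{e}tov~\cite{Katetov} gave another proof in 1940. Call a Urysohn space \emph{fully U-closed} if each of its closed subspaces is U-closed.

\begin{question}\label{Q}
Is every fully U-closed space compact?
\end{question}

This question goes back to the 1968 survey of Berri, Porter and Stephenson~\cite{BPS}. It was raised again by Friedler, Girou, Pettey and Porter~\cite{FGPP} (see also~\cite{Pearl}), together with Banaschewski's parallel question for regular spaces, which we do not treat. An affirmative answer is asserted by Joseph and Nayar~\cite{JN}. We have not been able to consult their argument, but our main result shows that, if ZFC is consistent, the assertion for Urysohn spaces cannot be proved in ZFC.

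Non-compact U-closed spaces, and even non-compact minimal Urysohn spaces, have long been known (see \cite{Herrlich,BPS}). A counterexample to Question~\ref{Q} has to satisfy much more. Regular U-closed spaces are compact, so it can contain no closed copy of $\omega$, of $\omega_1$, or of any other non-compact regular space. In particular it is countably compact. It cannot be first countable, because first countable, countably compact Hausdorff spaces are regular.

In \S2 we find a further obstruction: a fully U-closed space that is a union of $\aleph_1$ Lindel\"of subspaces is compact (Theorem~\ref{small}). So no additional axiom can produce a counterexample with $\aleph_1$ points. Our main result, Theorem~\ref{main}, is that there is consistently a counterexample with $\aleph_2$ points, and that it can be taken to be separable and to have no infinite compact subspace. No large cardinals are used. Together the two theorems show that Question~\ref{Q} is undecidable for spaces of cardinality at most $\mathfrak c$ (Corollary~\ref{indep}). We do not know whether a larger counterexample exists in ZFC.

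The example is a subspace of $L^{\omega_2}$ for a five-point space $L$, and each coordinate supplies one pair of open sets with disjoint closures. It is added by a partial order of finite conditions, defined in \S3. In \S4 we prove that the space has three properties: a) every subspace has density at most $\aleph_1$, b) an ultrafilter that contains $\aleph_2$ of the distinguished open sets converges, and c) members of two non-principal ultrafilters have intersecting closures unless a single coordinate separates the ultrafilters. The main theorem is deduced from these in \S5.

Several ingredients are adaptations of known methods. Lemma~\ref{color} is proved by the recursion used for negative partition relations by Erd\H{o}s, Hajnal and Rado~\cite{EHR}. The argument for a) follows the pattern of the generic HFD spaces of Hajnal and Juh\'asz (see~\cite{Juhasz}). Giving common limit points to many pairs of sets, as in c), is the method behind the strongly anti-Urysohn spaces of Juh\'asz, Soukup and Szentmikl\'ossy~\cite{JSS}.

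We follow Porter and Woods~\cite{PW} for topology and Kunen~\cite{Kunen} for forcing. An ordinal is the set of its predecessors, and $q\le p$ means that $q$ is the stronger condition.

\section{U-closed spaces.}

\begin{definition}
Let $\scr G$ be an open filter base on a space $X$. A point $y\in X$ is \emph{u-adherent} to $\scr G$ if $\cl V\cap\cl W\ne\es$ for every open neighborhood $V$ of $y$ and every $W\in\scr G$.
\end{definition}

The following is a form of the standard filter characterization of U-closed spaces (see \cite{Herrlich,Scarborough,Herrington}). We include the short proof.

\begin{proposition}\label{char}
A Urysohn space $X$ is U-closed if and only if every open filter base on $X$ has a u-adherent point.
\end{proposition}

\begin{proof}
If $X$ is a subspace of a Urysohn space $Y$ and $z\in\cl_YX\setminus X$, then the traces on $X$ of the open neighborhoods of $z$ form an open filter base with no u-adherent point.

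Conversely, suppose $\scr G$ has no u-adherent point. Let $Y=X\cup\{z\}$, where $X$ is open and the sets $W\cup\{z\}$, $W\in\scr G$, form a base at the new point $z$. For $y\in X$ choose an open $V_y\ni y$ and $W_y\in\scr G$ with disjoint closures in $X$. Then $z\notin\cl_YV_y$, so $V_y$ and $W_y\cup\{z\}$ have disjoint closures in $Y$. Distinct $y,y'\in X$ have neighborhoods inside $V_y$ and $V_{y'}$ with disjoint closures in $X$, and hence in $Y$. So $Y$ is Urysohn, and $X$ is not closed in $Y$.
\end{proof}

The cofinite filter on an infinite discrete space has no u-adherent point. Therefore fully U-closed spaces are countably compact.

\begin{lemma}\label{tower}
Let $X$ be fully U-closed and not compact. There are a filter base $\scr H$ of closed sets and non-empty closed sets $F_0\supseteq F_1\supseteq\cdots$ such that
\begin{itemize}
\item[(a)] $F_0\cap\bigcap\scr H=\es$, and
\item[(b)] if an open set $W$ meets $F_{n+1}$, then $\cl(W\cap F_n)$ meets every member of $\scr H$.
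\end{itemize}
\end{lemma}

\begin{proof}
Let $\scr E$ be a maximal filter of closed sets with $\bigcap\scr E=\es$. Let $\scr N$ be the family of open sets that contain a member of $\scr E$, and put $\scr H=\{\cl U:U\in\scr N\}$. Suppose $x\in\bigcap\scr H$ and $V$ is an open neighborhood of $x$. Then $X\setminus\cl V\notin\scr N$, so $\cl V\in\scr E$ by maximality. As $X$ is Urysohn, $\bigcap\scr H$ has at most one point. Choose $F_0\in\scr E$ satisfying (a).

Given $F_n\in\scr E$, let $F_{n+1}$ be the set of those $y\in F_n$ such that $\cl(W\cap F_n)$ meets every member of $\scr H$ for every open $W\ni y$. This set is closed and (b) holds. If $E\in\scr E$, then $B=E\cap F_n$ is U-closed, so the open filter base $\{U\cap B:U\in\scr N\}$ on $B$ has a u-adherent point in $B$. This point belongs to $E\cap F_{n+1}$. Thus $F_{n+1}$ meets every member of $\scr E$, and so $F_{n+1}\in\scr E$.
\end{proof}

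\begin{theorem}\label{small}
A fully U-closed space that is a union of at most $\aleph_1$ Lindel\"of subspaces is compact. In particular, every fully U-closed space of cardinality at most $\aleph_1$ is compact.
\end{theorem}

\begin{proof}
Let $X=\bigcup_{\alpha<\omega_1}Y_\alpha$ be fully U-closed, with each $Y_\alpha$ Lindel\"of, and suppose $X$ is not compact. Take $\scr H$ and the sets $F_n$ from Lemma~\ref{tower}. We construct an increasing sequence $\langle\scr G_\alpha:\alpha<\omega_1\rangle$ of countable families of open sets, closed under finite intersections, whose members meet every $F_n$. Put $\scr G_0=\{X\}$ and take unions at limit stages.

Given $\scr G_\alpha$, let
\[
A=\bigcap\{\cl(W\cap F_n):W\in\scr G_\alpha,\ n<\omega\}.
\]
The sets being intersected form a countable filter base, and each of them meets every member of $\scr H$ by \ref{tower}(b). By countable compactness, $A$ meets every member of $\scr H$. Since $A\sse F_0$, it follows from \ref{tower}(a) that $A$ is not compact. Being countably compact, $A$ is not Lindel\"of, and as it is closed there is a point $x\in A\setminus Y_\alpha$.

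For $y\in Y_\alpha$ choose open sets $W_y\ni x$ and $V_y\ni y$ with disjoint closures. Take a countable $C\sse Y_\alpha$ with $Y_\alpha\sse\bigcup_{y\in C}V_y$, and let $\scr G_{\alpha+1}$ be the closure of $\scr G_\alpha\cup\{W_y:y\in C\}$ under finite intersections. Its members meet every $F_n$ because $x\in A$.

Now $\bigcup_{\alpha<\omega_1}\scr G_\alpha$ is an open filter base, and for each $\alpha$ no point of $Y_\alpha$ is u-adherent to it. This contradicts Proposition~\ref{char}.
\end{proof}

\section{Construction of the partial order $\PP$.}

Throughout this section we work in a ground model $\VV$ in which $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$.

Let $L=\{-2,-1,0,1,2\}$. For $u,v\in L$ write $u\preceq v$ if either $u=v$, or $v$ is odd and $|u-v|=1$. The open subsets of $L$ are the sets that are downward closed under $\preceq$. Thus $\{2\}$ and $\{-2\}$ are open, and their closures $\{1,2\}$ and $\{-2,-1\}$ are disjoint. Note that if $u\preceq v$ and $u\neq0$, then $u$ and $v$ have the same sign.

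Let $Q=L^{\omega_2}$ with the product topology, and extend $\preceq$ to functions coordinatewise. For $\sigma\sse\omega_2\times L$ put $[\sigma]=\{f\in Q:\sigma\sse f\}$. If $\sigma$ is a finite function, put
\[
N(\sigma)=\{f\in Q:f(k)\preceq\sigma(k)\text{ for all }k\in\dom\sigma\}.
\]
The sets $N(\sigma)$ with $\sigma\sse f$ finite form an open base at $f$. Open subsets of $Q$ are downward closed, so for a finite function $\sigma$,
\begin{equation}\label{down}
\text{if $O$ is open and $[\sigma]\sse O$, then $N(\sigma)\sse O$.}
\end{equation}
Let $\scr O$ be the family of finite unions of sets $N(\sigma)$, including $\es$ and $Q$. For $O\in\scr O$ fix a finite set $s(O)\sse\omega_2$ such that membership of $f$ in $O$ depends only on $f\res s(O)$. We identify the members of $\scr O$ with their finite descriptions, so that they also make sense in forcing extensions.

We first assign a set $c(i,j)\in\scr O$ to each pair $i<j<\omega_2$. Given such an assignment, we say that $j$ is \emph{free over} $S$ if $S\sse j$ and $c(i,j)=Q$ for all $i\in S$.

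\begin{lemma}\label{color}
The sets $c(i,j)$ can be chosen so that the following hold.
\begin{itemize}
\item[(a)] For every countable $S\sse\omega_2$, unboundedly many $j<\omega_2$ are free over $S$.
\item[(b)] Let $\langle\pi_\xi:\xi<\omega_1\rangle$ be a sequence of countable partial functions from $\omega_2$ to $\scr O$ with non-empty, pairwise disjoint domains. Then there is $\gamma<\omega_2$, containing all these domains, such that for every finite $K\sse\omega_2\setminus\gamma$ there is $\xi$ with
\[
c(i,j)=\pi_\xi(i)\quad\text{for all }i\in\dom\pi_\xi\text{ and }j\in K.
\]
\end{itemize}
\end{lemma}

\begin{proof}
There are $\aleph_2$ sequences $\Pi$ as in (b). Assign to them distinct ordinals $\gamma_\Pi<\omega_2$ so that $\gamma_\Pi$ contains all the domains occurring in $\Pi$. Also choose countable sets $R_j\sse j$ so that each countable subset of $\omega_2$ equals $R_j$ for unboundedly many $j$.

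Let $E(\Pi,K)$ be the set of $\xi$ for which the displayed condition holds. We define $c(\cdot,j)$ by recursion on $j$ so that $E(\Pi,K)$ is uncountable whenever $K\sse[\gamma_\Pi,j]$ is finite. Note that $E(\Pi,\es)=\omega_1$.

At stage $j$ there are at most $\aleph_1$ pairs $(\Pi,K)$ with $\gamma_\Pi\le j$ and $K\sse[\gamma_\Pi,j)$ finite. If there are any, list them in type $\omega_1$, each one uncountably often. For each entry $(\Pi,K)$ in turn, select a term $\pi_\xi$ of $\Pi$ with $\xi\in E(\Pi,K)$ whose domain misses $R_j$ and the domains of the countably many functions already selected at this stage. This is possible because $E(\Pi,K)$ is uncountable and the domains in $\Pi$ are disjoint. Let $c(\cdot,j)$ extend all the selected functions and take the value $Q$ elsewhere. Then $E(\Pi,K\cup\{j\})$ is uncountable for each listed pair, and $j$ is free over $R_j$.
\end{proof}

Fix such a function $c$. Each ordinal below $\omega_2$ will serve both as a point of our space and as a coordinate.

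\begin{definition}
A \emph{diagram} is a triple $p=(d^p,h^p,b^p)$, where $d^p\sse\omega_2$ is finite,
\[
h^p:\{(x,j)\in d^p\times d^p:x<j\}\to\{-2,0,2\},
\]
and $b^p$ is a set of two-element subsets of $d^p$, called \emph{edges}. For $S\sse\omega_2$, $p\res S$ is the diagram induced on $d^p\cap S$. We write $q\le p$ if $q\res d^p=p$. Diagrams $p$ and $q$ \emph{agree} if they have the same restriction to $d^p\cap d^q$. A \emph{triangle} of $p$ is a triple $(x,i,j)$ from $d^p$ such that $x<i<j$, $\{i,j\}\in b^p$, $h^p(x,i)\ne0$ and $h^p(x,j)\ne0$.
\end{definition}

The function $h^p$ will give finitely many coordinates of the point $x$ above $x$. The coordinates up to $x$ will be prescribed by a name. By recursion on $x<\omega_2$ we choose a countable set $S_x\sse x$ and a name $\dot e_x$, and at the same time decide which diagrams are \emph{conditions}. We write $\PP(S)$ for the set of conditions $p$ with $d^p\sse S$. The name $\dot e_x$ will be a $\PP(S_x)$-name for a function from $S_x$ to $\{-1,0,1\}$.

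\begin{definition}\label{cond}
Let $p$ be a diagram such that $S_x$ and $\dot e_x$ have been chosen for all $x\in d^p$. For $x\in d^p$, let $p_x\sse\omega_2\times L$ consist of
\begin{itemize}
\item the pairs $(j,h^p(x,j))$ with $j\in d^p$ and $j>x$,
\item the pairs $(k,0)$ with $k\le x$ and $k\notin S_x$, and
\item the pairs $(k,v)$ with $k\in S_x$ such that some $r\in\PP(S_x)$ with $p\le r$ forces $\dot e_x(k)=v$ in $\PP(S_x)$.
\end{itemize}
The diagram $p$ is a \emph{condition} if
\begin{itemize}
\item[(P1)] $j$ is free over $S_x$ whenever $h^p(x,j)\ne0$, and
\item[(P2)] $[p_x]\sse c(i,j)$ for every triangle $(x,i,j)$ of $p$.
\end{itemize}
\end{definition}

Observe that $q\le p$ implies $q_x\supseteq p_x$, for arbitrary diagrams. So when we extend a condition, (P2) needs to be checked only for new triangles.

Call $S\sse\omega_2$ \emph{admissible} if $S_y\sse S$ for all $y\in S$ and $s(c(i,j))\sse S$ for all $i<j$ in $S$. To choose $S_x$ and $\dot e_x$, consider all pairs $(S,\dot e)$ in which $S\sse\omega_2$ is countable and $\dot e$ is a countable set of pairs $(\check t,p)$, with $t\in\omega_2\times L$ and $p$ a diagram. There are $\aleph_2$ of them. List them in advance in type $\omega_2$, each one unboundedly often. At stage $x$, admissibility of $S$ and the order $\PP(S)$ are already defined for $S\sse x$. Let $(S_x,\dot e_x)$ be the $x$th pair $(S,\dot e)$ provided that $S\sse x$, $S$ is admissible, and $\dot e$ is a $\PP(S)$-name for a function from $S$ to $\{-1,0,1\}$. Otherwise let $S_x=\dot e_x=\es$. This completes the recursion, and we put $\PP=\PP(\omega_2)$.

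If conditions $p$ and $q$ agree, let $p\oplus q$ be the diagram on $d^p\cup d^q$ whose edge set is $b^p\cup b^q$ and whose function extends $h^p\cup h^q$ by zeros.

\begin{proposition}\label{basic}
Let $p,q\in\PP$ and let $S$ be admissible.
\begin{itemize}
\item[(a)] If $p$ and $q$ agree, then every triangle of $p\oplus q$ is a triangle of $p$ or of $q$, and $p\oplus q$ is a condition extending both.
\item[(b)] For every diagram $r$ and $x\in d^r$, the set $r_x$ is a function.
\item[(c)] If $x\in d^p\cap S$, then $p_x$ and $(p\res S)_x$ have the same restriction to $S$. Moreover $p\res S\in\PP$.
\item[(d)] $\PP$ is ccc, and $\PP(S)$ is a complete suborder of $\PP$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Any two members of a triangle of $p\oplus q$ lie together in $d^p$ or together in $d^q$. So the triangle cannot have both a member outside $d^p$ and a member outside $d^q$. The rest is immediate.

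(b) Two members of $\PP(S_x)$ extended by $r$ agree. By (a) they are compatible in $\PP(S_x)$, so they cannot force different values of $\dot e_x(k)$.

(c) Since $S_x\sse S$, the diagrams $p$ and $p\res S$ extend the same members of $\PP(S_x)$. This gives the first statement. Clearly $p\res S$ satisfies (P1). It satisfies (P2) by the first statement and (b), because $s(c(i,j))\sse S$ for $i<j$ in $S$.

(d) By the $\Delta$-system lemma, every uncountable set of conditions has two members that agree, so $\PP$ is ccc by (a). By (c), members of $\PP(S)$ that are compatible in $\PP$ are compatible in $\PP(S)$. Finally, if $r\in\PP(S)$ and $r\le p\res S$, then $r$ agrees with $p$ and hence is compatible with $p$.
\end{proof}

Let $p\in\PP$ and $x\in d^p$. A \emph{witness} for $x$ in $p$ is a finite $\sigma\sse p_x$ such that $[\sigma]\sse c(i,j)$ for every triangle $(x,i,j)$ of $p$. Each $c(i,j)$ depends on finitely many coordinates, so every finite subset of $p_x$ is contained in a witness. The next lemma allows us to move an earlier point into a given neighborhood of $x$.

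\begin{lemma}\label{copy}
Let $p,q\in\PP$ agree. Let $x\in d^p$, $d^q\sse x$ and $a\in d^q\setminus d^p$, and let $\sigma$ be a witness for $x$ in $p$. Suppose that
\begin{itemize}
\item[(i)] whenever $h^p(x,j)\ne0$, $j$ is free over $S_a\cup\{i\in d^p\cap d^q:i>a\}$, and
\item[(ii)] for every $k\in\dom\sigma\cap(d^q\cup S_a)$, $q_a(k)$ is defined and $q_a(k)\preceq\sigma(k)$.
\end{itemize}
Then there is a condition $r\le p,q$ with $[r_a]\sse N(\sigma)$.
\end{lemma}

\begin{proof}
Put $d^r=d^p\cup d^q\cup\dom\sigma$ and $b^r=b^p\cup b^q$. Let $h^r$ extend $h^p\cup h^q$ by setting
\[
h^r(a,j)=h^p(x,j)\quad\text{for }j\in d^p\text{ with }j>x,
\]
and letting all remaining values be $0$. In the displayed line $a\notin d^p$ and $j\notin d^q$, so $r$ is a diagram and $r\le p,q$.

We check that $r_a(k)\preceq\sigma(k)$ for each $k\in\dom\sigma$. If $k\in d^q\cup S_a$, this follows from (ii). If $k>x$, then $r_a(k)=\sigma(k)$. In the remaining case $k\le x$, so $\sigma(k)\in\{-1,0,1\}$, and it suffices to see that $r_a(k)=0$. For $k<a$ this holds because $k\notin S_a$. For $k>a$ it holds because $h^r(a,k)$ is one of the values that were set to $0$. Thus $[r_a]\sse N(\sigma)$.

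By (i), $r$ satisfies (P1). Let $(z,i,j)$ be a triangle of $r$. If both $h^r(z,i)$ and $h^r(z,j)$ come from $h^p\cup h^q$, then it is a triangle of $p$ or of $q$ by \ref{basic}(a), and (P2) holds for it. Otherwise $z=a$ and $j>x$. Then $\{i,j\}\in b^p$ and $h^p(x,j)\ne0$. If $i>x$, then $(x,i,j)$ is a triangle of $p$, and $[r_a]\sse N(\sigma)\sse c(i,j)$ by \eqref{down}. If $i\le x$, then $h^r(a,i)\ne0$ implies $i\in d^q$. So $i\in d^p\cap d^q$ and $i>a$, and $c(i,j)=Q$ by (i). Hence $r$ is a condition.
\end{proof}

\section{The generic space.}

Let $G$ be $\PP$-generic over $\VV$. As $\PP$ is ccc, cardinals and cofinalities are preserved. A diagram with a one-element domain is a condition, so by \ref{basic}(a) each $x<\omega_2$ belongs to $d^p$ for some $p\in G$. Define
\[
f_x=\bigcup\{p_x:p\in G,\ x\in d^p\}.
\]
By Proposition~\ref{basic}, $f_x\in Q$. On $S_x$ it is the value of $\dot e_x$ under $G\cap\PP(S_x)$, at every other $k\le x$ it is $0$, and above $x$ its values are even. In particular, $|f_x(j)|=2$ implies $x<j$. Every finite subset of $f_x$ is contained in $p_x$ for some $p\in G$.

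For $O\sse Q$ write $O^*=\{x<\omega_2:f_x\in O\}$. Let $X$ be the set $\omega_2$ with the topology $\{O^*:O\text{ is open in }Q\}$. The statements in this section are made in $\VV[G]$.

\begin{proposition}\label{ury}
The space $X$ is Urysohn, and each of its points has a neighborhood of cardinality at most $\aleph_1$.
\end{proposition}

\begin{proof}
Let $p\in\PP$ and let $x,y\in d^p$ be distinct. By \ref{color}(a) there is $j>\max d^p$ that is free over $S_x\cup S_y$. Add $j$ to $d^p$, with value $2$ at $(x,j)$, value $-2$ at $(y,j)$, all other new values $0$, and no new edges. There are no new triangles, so the result is a condition. By density, for any distinct $x,y\in X$ there is $j$ with $f_x(j)=2$ and $f_y(j)=-2$. The open sets $\{z:f_z(j)=2\}$ and $\{z:f_z(j)=-2\}$ have disjoint closures, and both are subsets of $j$.
\end{proof}

\begin{proposition}\label{dense}
For every $Y\sse X$ there is $\delta<\omega_2$ such that $Y\cap\delta$ is dense in $Y$.
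\end{proposition}

\begin{proof}
Suppose some condition forces that $\dot Y$ is a counterexample, and work in $\VV$. For each $\alpha<\omega_2$ there are a condition $p^\alpha$ with domain $d^\alpha$, a point $x_\alpha\in d^\alpha\setminus\alpha$, and a finite $\sigma_\alpha\sse(p^\alpha)_{x_\alpha}$ such that
\[
p^\alpha\Vdash\ x_\alpha\in\dot Y\ \text{ and }\ N(\sigma_\alpha)^*\cap\dot Y\cap\alpha=\es.
\]
Enlarging $\sigma_\alpha$, we may assume that it is a witness for $x_\alpha$ in $p^\alpha$. Put $T_\alpha=d^\alpha\cup S_{x_\alpha}\cup\dom\sigma_\alpha$. By CH there is $I\sse\omega_2$ of size $\aleph_2$ such that the countable sets $T_\alpha$, $\alpha\in I$, form a $\Delta$-system with root $T$, and such that $p^\alpha\res T$, $\sigma_\alpha\res T$ and $S_{x_\alpha}\cap T$ do not depend on $\alpha\in I$. We may also assume that $T\sse\min I$, so that $T\sse x_\alpha$ for all $\alpha\in I$.

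Take $I_0\sse I$ of size $\aleph_1$. Apply \ref{color}(b) to the constant functions with value $Q$ on the sets $T_\xi\setminus T$, $\xi\in I_0$, to obtain $\gamma$. Then $T_\xi\sse\gamma$ for all $\xi\in I_0$. Choose $\alpha\in I$ with $\alpha\ge\gamma$ and $(T_\alpha\setminus T)\cap\gamma=\es$. By the choice of $\gamma$, there is $\xi\in I_0$ such that every $j\in d^\alpha\setminus T$ is free over $T_\xi\setminus T$.

We apply Lemma~\ref{copy} with $p=p^\alpha$, $q=p^\xi$, $x=x_\alpha$, $a=x_\xi$ and $\sigma=\sigma_\alpha$. The two conditions agree, $d^\xi\sse\gamma\le x$, and $a\notin d^\alpha$. Hypothesis (i) holds by (P1) and the choice of $\xi$, because $d^\alpha\cap d^\xi\sse T\sse a$ and $S_a\sse S_x\cup(T_\xi\setminus T)$. Any $k$ as in (ii) belongs to $T_\alpha\cap T_\xi=T$, so $q_a(k)=\sigma_\xi(k)=\sigma_\alpha(k)$. We obtain a common extension of $p^\alpha$ and $p^\xi$ that forces $x_\xi\in N(\sigma_\alpha)^*\cap\dot Y\cap\alpha$, a contradiction.
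\end{proof}

Let $\scr U$ be an ultrafilter on the set $X$. Define $\ell_{\scr U}\in Q$ by letting $\ell_{\scr U}(k)$ be the unique $v\in L$ with $\{x:f_x(k)=v\}\in\scr U$. For $O\in\scr O$ we have $O^*\in\scr U$ if and only if $\ell_{\scr U}\in O$. Consequently,
\begin{equation}\label{limit}
\scr U\text{ converges to }x\quad\text{if and only if}\quad\ell_{\scr U}\preceq f_x.
\end{equation}
The edges of the conditions were introduced for the sake of the next result.

\begin{proposition}\label{converge}
If $\scr U$ is an ultrafilter on $X$ and $|\ell_{\scr U}(j)|=2$ for unboundedly many $j<\omega_2$, then $\scr U$ converges.
\end{proposition}

\begin{proof}
Suppose $p$ forces that $\dot{\scr U}$ is a counterexample. Let $\dot\ell$ name $\ell_{\dot{\scr U}}$, and work in $\VV$. For each $\alpha<\omega_2$ choose $p^\alpha\le p$ with domain $d^\alpha$, and $j_\alpha\in d^\alpha\setminus\alpha$, such that $p^\alpha\Vdash|\dot\ell(j_\alpha)|=2$. Take $I\sse\omega_2$ of size $\aleph_2$ such that the sets $d^\alpha$, $\alpha\in I$, form a $\Delta$-system with root $d\sse\min I$, and $p^\alpha\res d$ does not depend on $\alpha\in I$. The ordinals $j_\alpha$, $\alpha\in I$, lie outside $d$ and are therefore distinct.

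Take $I_0\sse I$ of size $\aleph_1$ and let $\xi\in I_0$. In any generic extension by a filter containing $p^\xi$, the ultrafilter converges to no point of the finite set $d$. So some member of $\scr O$ contains $f_x$ for all $x\in d$ but does not contain the value of $\dot\ell$. Hence we can choose $q^\xi\le p^\xi$ and $O_\xi\in\scr O$ such that
\begin{equation}\label{avoid}
q^\xi\Vdash\dot\ell\notin O_\xi,\qquad\text{and}\qquad[(q^\xi)_x]\sse O_\xi\ \text{ for all }x\in d.
\end{equation}
Apply \ref{color}(b) to the one-point functions $\{(j_\xi,O_\xi)\}$, $\xi\in I_0$, and increase the resulting $\gamma$ so that it contains the domain of every $q^\xi$. Choose $\alpha\in I$ with $(d^\alpha\setminus d)\cap\gamma=\es$, and then $\xi\in I_0$ with $c(j_\xi,j_\alpha)=O_\xi$.

The domains of $q^\xi$ and $p^\alpha$ meet in $d$, and the two conditions agree. Let $r$ be $q^\xi\oplus p^\alpha$ with the edge $\{j_\xi,j_\alpha\}$ added. This edge is contained in neither domain, so $r\le q^\xi,p^\alpha$. A new triangle has the form $(x,j_\xi,j_\alpha)$. Here $h^r(x,j_\xi)\ne0$ puts $x$ in the domain of $q^\xi$, and $h^r(x,j_\alpha)\ne0$ puts $x$ in $d^\alpha$. So $x\in d$, and (P2) holds by \eqref{avoid}. Thus $r$ is a condition.

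Pass to an extension by a generic filter containing $r$. If $x$ is any point with $|f_x(j_\xi)|=|f_x(j_\alpha)|=2$, then $(x,j_\xi,j_\alpha)$ is a triangle of some member of the generic filter, so $f_x\in O_\xi$ by (P2). The set of these $x$ belongs to the ultrafilter, because $r\le p^\xi,p^\alpha$. Hence $r\Vdash\dot\ell\in O_\xi$, contrary to \eqref{avoid}.
\end{proof}

\begin{proposition}\label{glue}
For $m=0,1$, let $\scr U_m$ be a non-principal ultrafilter on $X$, let $A_m\in\scr U_m$, and put $\ell_m=\ell_{\scr U_m}$. (We allow $\scr U_0=\scr U_1$.) Suppose that $\ell_0(k)\ell_1(k)\ge0$ for all $k<\omega_2$. Then there are unboundedly many $x\in\cl A_0\cap\cl A_1$ such that $f_x(k)\ell_0(k)\ge0$ for all $k\le x$.
\end{proposition}

\begin{proof}
Let $e(k)\in\{-1,0,1\}$ be the sign of $\ell_0(k)+\ell_1(k)$. By hypothesis, $\ell_0\preceq e$ and $\ell_1\preceq e$. Fix names $\dot e$, $\dot\ell_m$ and $\dot A_m$. In $\VV$, take a countable elementary submodel $M$ of a sufficiently large $H(\theta)$ containing these names, $\PP$, $c$, $s$ and $\langle(S_y,\dot e_y):y<\omega_2\rangle$. Then $S=M\cap\omega_2$ is admissible and $M\cap\PP=\PP(S)$. Put $G_S=G\cap\PP(S)$.

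As $\PP$ is ccc, every maximal antichain that belongs to $M$ is a subset of $M$, and so it meets $G_S$. This has three consequences.
\begin{itemize}
\item[(1)] $e\res S\in\VV[G_S]$.
\item[(2)] If $a\in A_m\cap S$, then some member of $G_S$ forces $a\in\dot A_m$ in $\PP$.
\item[(3)] If $K\sse S$ is finite, then $f_a\res K=\ell_m\res K$ for infinitely many $a\in A_m\cap S$.
\end{itemize}
For (1) and (2), use antichains in $M$ that decide $\dot e(k)$ and the statement $a\in\dot A_m$. For (3), the set $\{a\in A_m:f_a\res K=\ell_m\res K\}$ belongs to $\scr U_m$ and so is infinite. For each $n<\omega$ its $n$th element has a name in $M$, is decided by a member of $G_S$, and therefore lies in $S$.

By (1) and the choice of the pairs $(S_x,\dot e_x)$, there are unboundedly many $x$ with $S_x=S$ and $f_x\res S=e\res S$. Fix such an $x$. For $k\le x$ we have $f_x(k)\in\{0,e(k)\}$, so $f_x(k)\ell_0(k)\ge0$.

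Suppose that $x\notin\cl A_m$ for some $m$. Then there are $p\in G$ with $x\in d^p$, and a witness $\sigma$ for $x$ in $p$, such that
\[
p\Vdash N(\sigma)^*\cap\dot A_m=\es.
\]
Put $K=S\cap\dom\sigma$. By (3) there is $a\in(A_m\cap S)\setminus d^p$ with
\[
f_a\res K=\ell_m\res K\preceq e\res K=\sigma\res K.
\]
Choose $q'\in G$, extending both $p$ and a condition as in (2), such that $a\in d^{q'}$ and $f_a\res K\sse q'_a$. Let $q=q'\res S$. By \ref{basic}(c), $q$ is a condition and $f_a\res K\sse q_a$. Also, $q$ agrees with $p$ and forces $a\in\dot A_m$.

Now $d^q\cup S_a\sse S=S_x\sse x$. So hypothesis (i) of Lemma~\ref{copy} follows from (P1) for $p$, and hypothesis (ii) follows from the choice of $a$. The lemma gives $r\le p,q$ that forces $a\in N(\sigma)^*\cap\dot A_m$, a contradiction.
\end{proof}

\section{A non-compact fully U-closed space.}

\begin{theorem}\label{main}
Assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$. There is a ccc forcing extension in which $\mathfrak c=\aleph_2$ and there is a separable Urysohn space of cardinality $\aleph_2$ such that
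\begin{itemize}
\item[(a)] every closed subspace is U-closed, and
\item[(b)] every compact subspace is finite.
\end{itemize}
\end{theorem}

\begin{proof}
Work in $\VV[G]$. The space $X$ of \S4 is Urysohn by Proposition~\ref{ury}. We show first that it satisfies (a) and (b).

(a) Let $F\sse X$ be closed and let $\scr G$ be an open filter base on $F$. By Proposition~\ref{char} it suffices to find a point that is u-adherent to $\scr G$ in $F$. By Proposition~\ref{dense} there is $\delta<\omega_2$ such that $D=F\cap\delta$ is dense in $F$. Let $\scr U$ be an ultrafilter on $X$ containing $W\cap D$ for every $W\in\scr G$. If $\scr U$ converges, its limit lies in $\cl W$ for every $W\in\scr G$ and we are done.

Suppose then that $\scr U$ does not converge, so that it is non-principal. For $j\ge\delta$ and $a\in D$ the value $f_a(j)$ is even, and hence $\ell_{\scr U}(j)$ is even. By Proposition~\ref{converge} there is $\gamma$ with $\delta\le\gamma<\omega_2$ such that $\ell_{\scr U}(j)=0$ for all $j\ge\gamma$. Apply Proposition~\ref{glue} with $\scr U_0=\scr U_1=\scr U$ and $A_0=A_1=D$. It gives a point $y\in F$ with $y\ge\gamma$ such that $f_y(k)\ell_{\scr U}(k)\ge0$ for all $k\le y$. Since $\ell_{\scr U}$ vanishes above $y$,
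\begin{equation}\label{sign}
f_y(k)\ell_{\scr U}(k)\ge0\quad\text{for all }k<\omega_2.
\end{equation}

Let $\scr V$ be an ultrafilter that contains $D$ and converges to $y$. It is non-principal because $y\notin D$. By \eqref{limit}, each $\ell_{\scr V}(k)$ is either $0$ or has the same sign as $f_y(k)$. So \eqref{sign} gives $\ell_{\scr V}(k)\ell_{\scr U}(k)\ge0$ for all $k$. If $V$ is an open neighborhood of $y$ in $F$ and $W\in\scr G$, then $V\cap D\in\scr V$ and $W\cap D\in\scr U$. A second application of Proposition~\ref{glue} yields
\[
\es\ne\cl(V\cap D)\cap\cl(W\cap D)\sse\cl_FV\cap\cl_FW.
\]
Thus $y$ is u-adherent to $\scr G$ in $F$.

(b) Every infinite subset of $X$ belongs to a non-principal ultrafilter, so its closure has cardinality $\aleph_2$ by Proposition~\ref{glue}. A compact subset of $X$ is closed, and has cardinality at most $\aleph_1$ by Proposition~\ref{ury}. It is therefore finite.

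The closure of $\omega$ in $X$ is separable, has cardinality $\aleph_2$, and inherits (a) and (b). This is the required space.

It remains to compute $\mathfrak c$. As $\PP$ is ccc of size $\aleph_2$ and $\aleph_2^{\aleph_0}=\aleph_2$ in $\VV$, we have $\mathfrak c\le\aleph_2$. For $\omega\le j<\omega_2$, let $B_j$ be the set of $n<\omega$ such that $\{n,j\}$ is an edge of a member of $G$. A condition whose domain contains $j$ can be extended by adding a new $n<\omega$, with all new values $0$ and with $\{n,j\}$ as the only new edge, since this creates no triangle. By density the sets $B_j$ are distinct, so $\mathfrak c=\aleph_2$.
\end{proof}

\begin{corollary}\label{indep}
If ZFC is consistent, then the statement ``every fully U-closed space of cardinality at most $\mathfrak c$ is compact'' is independent of ZFC.
\end{corollary}

\begin{proof}
It follows from CH by Theorem~\ref{small}, and it fails in the model of Theorem~\ref{main}.
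\end{proof}

Strengthening ``U-closed'' to ``minimal Urysohn'' does not restore Stone's theorem.

\begin{corollary}
It is consistent that there is a non-compact space all of whose closed subspaces are minimal Urysohn.
\end{corollary}

\begin{proof}
Let $F$ be a closed subspace of the space in Theorem~\ref{main}, and let $\tau$ be a coarser Urysohn topology on $F$. By Proposition~\ref{char}, each closed subset of $F$ remains U-closed in the topology induced by $\tau$, and hence is $\tau$-closed. So $\tau$ is the original topology of $F$.
\end{proof}

Our results leave open whether an affirmative answer to Question~\ref{Q} is consistent with no restriction on cardinality. By Theorem~\ref{small}, a counterexample under CH would need more than $\mathfrak c$ points.

\begin{question}
Is there a non-compact fully U-closed space in ZFC? Is there one under GCH?
\end{question}

\end{document}
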